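\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Stable degeneracy of weak geodesics]{Stable degeneracy and collapse along weak geodesics in the space of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that spatial degeneracy is the typical behavior of weak geodesics with smooth K\"ahler endpoints. On every compact K\"ahler manifold we prove two results.
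\begin{enumerate}[label=\arabic*.,leftmargin=*,nosep]
\item The endpoint pairs whose geodesic is uniformly positive, even on a prescribed short time interval, are nowhere dense for the Mabuchi distance. This remains true when the first endpoint is fixed.
\item The spatial form can have any rank $0\le k\le n-1$ on an open set of almost full volume, during all but an arbitrarily short part of the time.
\end{enumerate}
Both statements strengthen the compact example of Xiao and Yao. The main tool is a bound for the null direction of a uniformly positive geodesic which does not depend on the positivity constant.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n\ge1$, and
\[
\HH=\{u\in C^\infty(X,\R):\omega_u:=\omega+\ddb u>0\}.
\]
Semmes \cite{Se} and Donaldson \cite{Do} identified the geodesic equation of Mabuchi's metric \cite{Ma} on $\HH$ with a Monge--Amp\`ere equation. Put $\Sigma=\{0<\re\tau<1\}/i\mathbb Z$ and $t=\re\tau$. The \emph{weak geodesic} from $u_0$ to $u_1$ is the path $u_t$ for which $U(x,\tau)=u_t(x)$ has these boundary values and satisfies
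\begin{equation}\label{eq:hcma}
\Omega:=\omega+\ddb U\ge0,\qquad \Omega^{n+1}=0\qquad\text{on }X\times\Sigma.
\end{equation}
It exists by Chen \cite{Ch}, and it is $C^{1,1}$ by Chu--Tosatti--Weinkove \cite{CTW}. Lempert--Vivas \cite{LV} and Darvas--Lempert \cite{DL} showed that it need not be smooth. For $X\ne\mathbb P^1$, Darvas \cite{Da14} found an open set of pairs that no smooth geodesic joins.

Positivity is a separate matter. For a nonempty open interval $I\subset(0,1)$, let
\[
\NN_I=\{(u_0,u_1)\in\HH\times\HH:\ \text{for some }\eps>0,\ \omega_{u_t}\ge\eps\omega\text{ for all }t\in I\}.
\]
The folklore question in \cite[Question 2.3]{Da26} asks whether every pair lies in $\NN_{(0,1)}$. Toric pairs do \cite{Gu}, and so do pairs that are small in $C^2$, by Hu \cite[Theorem 1.2]{Hu}. When $\Sigma$ is replaced by a disc, degeneracy was found by Ross--Witt Nystr\"om \cite{RWN}.

Xiao and Yao \cite[Theorem A]{XY} answered the question negatively on every $X$. They constructed a pair for which $\omega_{u_t}$ has rank $n-1$ on a small open set. Guo and Sheng \cite{GS} then used branched covers of $\mathbb P^1$ to produce isolated zeros on Riemann surfaces, and rank $n-1$ along hypersurfaces in products. Both constructions require the endpoints to agree exactly with a model on certain sets. They therefore leave open whether the examples are exceptional. A pair outside $\NN_I$ might well be a limit of pairs in $\NN_I$ whose constants $\eps$ tend to zero.

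\subsection{Stable degeneracy near every pair}

Let $d_p$ denote the $L^p$ Finsler distances on $\HH$ \cite{Da15}. Mabuchi's distance is $d_2$, and $d_1\le d_p\le\|\cdot\|_{C^0}$. We write $\overline{\NN_I}$ for the $d_1$-closure of $\NN_I$ in $\HH\times\HH$.

\begin{maintheorem}[Stable degeneracy]\label{thm:stable}
Let $I\subset(0,1)$ be a nonempty open interval, let $\varphi_0,\varphi_1\in\HH$, and let $x_0$ be a minimum point of $\varphi_1-\varphi_0$. There are $C>0$ and potentials $\varphi_1^r\in\HH$, $0<r<1/C$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi_1^r-\varphi_1$ is nonnegative, is supported in the ball of radius $Cr$ about $x_0$, and has $C^k$ norm at most $Cr^{2-k}$ for $k=0,1,2$;
\item $(\varphi_0,\varphi_1^r)\notin\overline{\NN_I}$.
\end{enumerate}
\end{maintheorem}

Thus, for all smooth K\"ahler endpoints that are $d_1$-close enough to $(\varphi_0,\varphi_1^r)$, the least eigenvalue of $\omega_{u_t}$ has essential infimum zero on $X\times I$. We do not claim that it vanishes on an open set for these nearby pairs.

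\begin{maincorollary}\label{cor:generic}
Give $\HH$ any one of the following topologies: $d_p$ with $1\le p<\infty$, $C^0$, $C^{1,\alpha}$ with $\alpha<1$, or $W^{2,p}$ with $n<p<\infty$. Then $\NN_I$ is nowhere dense in $\HH\times\HH$. For every $\varphi_0\in\HH$, the set $\{u:(\varphi_0,u)\in\NN_I\}$ is nowhere dense in $\HH$.
\end{maincorollary}

Indeed, each of these topologies is at least as fine as that of $d_1$, and $\varphi_1^r\to\varphi_1$ in each of them by (i). Hu's theorem shows that the corollary fails for $C^2$, so the range of exponents is sharp.

A smooth geodesic in $\HH$ is uniformly positive. Hence the potentials that can be reached from a given one by a smooth geodesic are nowhere dense, on every $X$. In a polarized class, Fubini--Study potentials are $C^0$-dense \cite{Ti}, so there are also degenerate geodesics with algebraic endpoints.

\subsection{Collapse to any rank on almost all of the manifold}

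\begin{maintheorem}[Collapse]\label{thm:collapse}
Let $O\subset X$ be a nonempty open set, let $0\le k\le n-1$ and $0<\eps<1/2$, and let $I\subset(0,1)$ be a nonempty open interval. There are $u_0,u_1\in\HH\cap C_c^\infty(O)$ with $0\le u_j\le\eps$, and nonempty open sets $O_\delta\Subset O$ for $0<\delta<1/2$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item near $O_\delta\times[\delta,1-\delta]$ the weak geodesic is smooth, does not depend on $t$, and satisfies $\operatorname{rank}\omega_{u_t}=k$;
\item $\operatorname{Vol}_\omega(O\setminus O_\eps)<\eps$;
\item $(u_0,u_1)\notin\overline{\NN_I}$.
\end{enumerate}
\end{maintheorem}

Part (i) with $k=n-1$ is \cite[Theorem A]{XY}. For $O=X$ and $k=0$, the spatial form vanishes identically outside a set of volume less than $\eps$ whenever $\eps\le t\le1-\eps$. Full volume is impossible, because $\omega_{u_t}$ has bounded coefficients and $\int_X\omega_{u_t}^n>0$.

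\subsection{Mechanism and organization}

Along a uniformly positive geodesic, the kernel of $\Omega$ is spanned by a vector field $\partial_\tau+a$. For smooth solutions its integral curves are the holomorphic leaves of Bedford--Kalka \cite{BK}, whose compactness was studied by Chen--Tian \cite{CT}. Yang--You \cite{YY} construct leaves for $C^2$ solutions in $\C^2$. The field $a$ along uniformly positive weak geodesics was used by Li \cite{Li} to study the K-energy.

We work at $C^{1,1}$ regularity and do not construct leaves. We show that $a$ lies in $W^{1,2}$ and is holomorphic in the null direction. An argument in the style of the Ahlfors--Schwarz lemma, with a weight as in Yau's second order estimate \cite{Ya}, then bounds $a$ independently of the positivity constant. This bound survives $d_1$-limits. It cannot hold near a point where the null curves branch over $\Sigma$.

Branched models, and comparison along their null curves, are due to Guo--Sheng \cite{GS}. We use an approximate local version, which lets us keep the first endpoint arbitrary. For Theorem~\ref{thm:collapse} we follow the contact and gluing scheme of Xiao--Yao \cite{XY}. We replace their slit annulus by many small discs and their rooftop argument by holomorphic strips.

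Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:slope} proves the bound on $a$. Sections~\ref{sec:stable} and~\ref{sec:collapse} contain the two constructions.

\section{Toolbox}\label{sec:tools}

\subsection{Weak geodesics and the distance $d_1$}

We use the following known facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The solution $U$ belongs to $C^{1,1}(X\times\overline\Sigma)$ \cite[Theorem 1.1]{CTW} and is convex in $t$. It dominates every continuous $\omega$-plurisubharmonic function $W(x,t)$ with $W(\cdot,j)\le u_j$ for $j=0,1$ \cite[Section 2]{Da26}.
\item For bounded $\omega$-plurisubharmonic $u,v$, one has $\int_X|u-v|\,\omega_u^n\le Cd_1(u,v)$. Convergence in $d_1$ implies convergence in $L^1$ and weak convergence of Monge--Amp\`ere measures \cite[Theorems 3 and 5]{Da15}.
\item Two weak geodesics satisfy $d_1(u_t,v_t)\le(1-t)d_1(u_0,v_0)+t\,d_1(u_1,v_1)$ \cite[Proposition 5.1]{BDL}.
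\item If $S$ is a closed positive current and $\Phi$ is continuous and plurisubharmonic, then $\ddb\Phi\wedge S:=\ddb(\Phi S)$ is closed and positive. It is continuous under locally uniform convergence of $\Phi$ together with weak convergence of $S$ \cite[Chapter III, \S3]{De}.
\end{enumerate}

For a weak geodesic put
\[
T=\Omega^n,\qquad \mu=i\,d\tau\wedge d\bar\tau\wedge T=i\,d\tau\wedge d\bar\tau\wedge\omega_{u_t}^n.
\]
The current $T$ is closed and positive. Since $U$ is $C^{1,1}$, it has bounded coefficients and is given by the pointwise product. For $J=(t_1,t_2)\Subset(0,1)$, let $X_J$ be the part of $X\times\Sigma$ where $t\in J$, and set $\zeta(t)=(t-t_1)(t_2-t)$. On $J$,
\begin{equation}\label{eq:zeta}
0<\zeta\le\tfrac14,\qquad |(\zeta^2)''|\le2,\qquad (\log\zeta^2)''\ge-3\zeta^{-2}.
\end{equation}

\begin{lemma}\label{lem:mass}
If $W$ is continuous and $\omega$-plurisubharmonic on $X\times\Sigma$, then
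\[
\int_{X_J}\zeta^2\,(\omega+\ddb W)\wedge T\le\frac12\int_{X_J}|W-U|\,\mu.
\]
\end{lemma}

\begin{proof}
Since $\Omega\wedge T=0$, we have $(\omega+\ddb W)\wedge T=\ddb((W-U)T)$. The extension of $\zeta^2$ by zero is $C^{1,1}$, so it is an admissible test function after mollification in $t$. Now use $\ddb\zeta^2=\frac14(\zeta^2)''\,i\,d\tau\wedge d\bar\tau$ and \eqref{eq:zeta}.
\end{proof}

\subsection{Gluing local potentials}

Fix a smooth convex function $m$ with $m(s)=0$ for $s\le-1$ and $m(s)=s$ for $s\ge1$. Put $m_\eta(s)=\eta\,m(s/\eta)$. Then $0\le m_\eta'\le1$ and $s_+\le m_\eta(s)\le s_++\eta$. The next lemma is the usual regularized maximum, as in \cite[Section 2.5]{XY}.

\begin{lemma}\label{lem:glue}
Let $u\in\HH$, and let $\omega=\ddb\rho$ on an open set $B$. Let $q$ be smooth and strictly plurisubharmonic on $B$, with $q-\rho-u<-\eta$ outside a compact subset of $B$. Then the function equal to $u+m_\eta(q-\rho-u)$ on $B$ and to $u$ elsewhere belongs to $\HH$.
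\end{lemma}

\begin{proof}
It is smooth, and on $B$ its form is at least $(1-m_\eta')\,\omega_u+m_\eta'\,\ddb q>0$.
\end{proof}

\section{The null direction of a uniformly positive geodesic}\label{sec:slope}

In Subsections~\ref{sub:sob} and~\ref{sub:est} we assume that $(u_0,u_1)\in\NN_I$, and we work on $X_I$. Almost everywhere, $\Omega$ has rank $n$ and its kernel is spanned by
\[
V=\partial_\tau+\sum_k a^k\partial_{z_k},
\]
where $a$ is a bounded measurable section of $T^{1,0}X$. Put $H=|a|_\omega^2$. For a $(1,1)$-form $\alpha=i\alpha_{p\bar q}\,dZ^p\wedge d\bar Z^q$, write $\alpha(V,\bar V)=\alpha_{p\bar q}V^p\overline{V^q}$. The form $\Omega$ involves only the covectors $dz_k-a^kd\tau$ and their conjugates. Hence
\begin{equation}\label{eq:contract}
\alpha\wedge T=\alpha(V,\bar V)\,\mu,\qquad\text{and in particular}\quad\omega\wedge T=H\mu.
\end{equation}
The measure $\mu$ is comparable to a smooth volume form. Let $\WW$ be the algebra of locally bounded functions in $W^{1,2}_{\rm loc}$.

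\subsection{Sobolev regularity}\label{sub:sob}

For $f,g\in\WW$, one of which has compact support,
\begin{equation}\label{eq:stokes}
\int Vf\,\bar Vg\;\mu=\int\bar Vf\,Vg\;\mu.
\end{equation}
For smooth functions this is the identity $\int df\wedge dg\wedge T=0$, rewritten by \eqref{eq:contract}. The general case follows by density, since $V$ and $T$ are bounded. Taking $g=\tau$ or $g=\bar\tau$ in a chart and using a partition of unity, we get
\begin{equation}\label{eq:div}
\int\bar Vf\;\mu=\int Vf\;\mu=0\qquad\text{for compactly supported }f\in\WW.
\end{equation}

\begin{lemma}\label{lem:sobolev}
In every product chart, $a^k\in\WW$ and $\bar Va^k=0$. Moreover $\dot u=\partial_tU$ is Lipschitz, and $V\dot u=\bar V\dot u=0$.
\end{lemma}

\begin{proof}
Locally $\Omega=\ddb\Phi$ with $\Phi\in C^{1,1}$. Let a subscript $h$ denote translation by a small $h\in\C^{n+1}$. Put $w=\Phi_h-\Phi$ and $\Theta=\sum_{j=0}^{n-1}\Omega_h^j\wedge\Omega^{n-1-j}$. Since $\Omega^{n+1}=\Omega_h^{n+1}=0$,
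\[
(\ddb w)^2\wedge\Theta=(\Omega_h-\Omega)\wedge(\Omega_h^n-\Omega^n)=-\Omega_h\wedge\Omega^n-\Omega\wedge\Omega_h^n.
\]
The form $\Theta$ is closed and bounded, and $(\ddb w)^2=-\ddb(i\partial w\wedge\bar\partial w)$. For a smooth cutoff $\chi\ge0$, integration by parts gives
\[
\int\chi\,\Omega_h\wedge T\le\int\ddb\chi\wedge i\partial w\wedge\bar\partial w\wedge\Theta\le C\|dw\|_\infty^2\le C|h|^2.
\]
The integration by parts is justified by mollifying $\Phi$, since the mollifications converge in $W^{2,p}_{\rm loc}$ for all $p<\infty$. The vector $V_h$ lies in the kernel of $\Omega_h$, and $V-V_h=a-a_h$ is tangent to $X$. Uniform positivity therefore gives $\Omega_h(V,\bar V)\ge c|a-a_h|^2$. By \eqref{eq:contract}, $\int\chi|a-a_h|^2\le C|h|^2$. Thus $a^k\in\WW$.

Let $\phi$ be a smooth test function. Formula \eqref{eq:stokes} with $f=\phi$ and $g=z_k$ gives $\int a^k\bar V\phi\,\mu=0$. Formula \eqref{eq:div} with $f=\phi a^k$ then gives $\int\phi\,\bar Va^k\,\mu=0$. Hence $\bar Va^k=0$.

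Finally, $\dot u=2\Phi_{\bar\tau}$ is real and Lipschitz, and $V\Phi_{\bar\tau}=V^p\Phi_{p\bar\tau}=0$.
\end{proof}

For real $f\in\WW$ and $g\in L^1_{\rm loc}$, we write $Lf=g$ if
\[
-\int\bar V\phi\,Vf\;\mu=\int\phi\,g\;\mu\qquad\text{for all compactly supported }\phi\in\WW.
\]
This condition is local. For smooth solutions, $L$ is the operator $\partial_\tau\partial_{\bar\tau}$ along the leaves.

\begin{lemma}\label{lem:bochner}
There is $\kappa\ge0$, depending only on $(X,\omega)$, such that for all $\Lambda>0$,
\[
LU=-H,\qquad L\log(1+H/\Lambda)\ge-\kappa H.
\]
For a smooth real function $f(t)$, one has $Lf=f''/4$.
\end{lemma}

\begin{proof}
Let $y=(y^1,\dots,y^l)$ have entries in $\WW$ with $\bar Vy^p=0$, and let $\Xi$ be smooth and real. We claim that
\begin{equation}\label{eq:chain}
L\,\Xi(y)=\Xi_{p\bar q}(y)\,Vy^p\,\overline{Vy^q}.
\end{equation}
Indeed, \eqref{eq:stokes} gives $\int\bar V(\phi\,\Xi_p(y))\,Vy^p\,\mu=0$. Expand this using $\bar V\Xi_p(y)=\Xi_{p\bar q}(y)\overline{Vy^q}$ and $V\Xi(y)=\Xi_p(y)Vy^p$. The result is \eqref{eq:chain}.

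Taking $y=\tau$ gives the last assertion. Taking $y=z$ gives $L\rho=H$ for a local potential $\rho$ of $\omega$. Let $\Phi=\rho+U$. Then $\bar V\Phi_p=0$ by the definition of $V$. By Lemma~\ref{lem:sobolev}, $V\Phi=V^p\Phi_p$ lies in $\WW$ and is annihilated by $\bar V$. So \eqref{eq:div}, applied to $\phi\,V\Phi$, gives $L\Phi=0$. Hence $LU=-H$.

Now take $y=(z,a)$ and $\Xi(z,\xi)=\log(1+|\xi|^2_\omega/\Lambda)$, a function on the total space of $T^{1,0}X$. At the center of normal coordinates, the Levi form of $\Xi$ is the sum of a positive form in $d\xi$ and a curvature term in $dz$. The curvature term is at least $-\kappa|\xi|^2(\Lambda+|\xi|^2)^{-1}\omega$, where $\kappa$ bounds the bisectional curvature. Thus $\ddb\Xi\ge-\kappa\omega$. Since $Vz=a$, formula \eqref{eq:chain} gives the remaining inequality.
\end{proof}

\subsection{The slope estimate}\label{sub:est}

Write $U_-=\max\{-U,0\}$.

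\begin{proposition}\label{prop:slope}
Let $J=(t_1,t_2)\Subset I$ and $0<\Lambda\le1$, and suppose that $u_0\le\Lambda$ on $X$. Then
\[
\int_{X_J\cap\{u_1(x)\le\Lambda\}}(\zeta^2H-C\Lambda)_+\,\mu\le C\int_{X_J}U_-\,\mu,
\]
where $C$ depends only on $(X,\omega)$ and $J$.
\end{proposition}

\begin{proof}
On $X_J$ put
\[
K=\kappa+\Lambda^{-1},\qquad Y=\zeta^2(1+H/\Lambda),\qquad G=\log Y-KU-1.
\]
By Lemma~\ref{lem:bochner} and \eqref{eq:zeta},
\[
\zeta^2LG\ge\zeta^2H/\Lambda-\tfrac34\ge Y-1.
\]
Since $H$ is bounded, $G\to-\infty$ uniformly as $t\to\partial J$.

Let $\Lambda'=\Lambda/(1-t_2)$. Let $\theta\in[0,1]$ be a smooth function of $\dot u$ that equals $1$ where $\dot u\le\Lambda'$ and $0$ where $\dot u\ge2\Lambda'$. Then $V\theta=\bar V\theta=0$. Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $\beta'\le1$. The test function $\theta\zeta^2\beta'(G)$ has compact support in $X_J$. Using it, and then \eqref{eq:div}, we obtain
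\begin{align*}
\int\theta\beta'(G)(Y-1)\,\mu
&\le-\int\theta\zeta^2\beta''(G)|VG|^2\mu-\frac12\int\theta(\zeta^2)'\,V\beta(G)\,\mu\\
&\le\frac14\int\theta(\zeta^2)''\beta(G)\,\mu\le\frac12\int\theta\,G_+\,\mu.
\end{align*}
Let $\beta'$ increase to the indicator function of $(0,\infty)$. Since $G\le Y-2+KU_-$, we get
\begin{equation}\label{eq:bad}
\int_{\{G>0\}}\theta\,Y\mu\le K\int_{X_J}U_-\,\mu.
\end{equation}

Where $\theta>0$, convexity in $t$ gives $U\le u_0+t\dot u\le\Lambda+2\Lambda'$. If also $G\le0$, then $Y\le e^{1+KU}\le C$, because $K\Lambda\le\kappa+1$. Combining this with \eqref{eq:bad} and multiplying by $\Lambda$,
\[
\int_{X_J}\theta\,(\zeta^2H-C\Lambda)_+\,\mu\le(\kappa+1)\int_{X_J}U_-\,\mu.
\]
If $u_1(x)\le\Lambda$ and $U(x,t)\ge0$, convexity gives $\dot u\le(u_1-u_t)/(1-t)\le\Lambda'$, so $\theta=1$ there. It remains to treat the open set $\{U<0\}$. Lemma~\ref{lem:mass} with $W=\max\{U,0\}$, together with \eqref{eq:contract}, gives
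\[
\int_{X_J\cap\{U<0\}}\zeta^2H\,\mu\le\frac12\int_{X_J}U_-\,\mu.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

We now drop the positivity assumption on $U$.

\begin{proposition}\label{prop:limit}
Let $\varphi\in\HH$ be nonnegative, and let $U$ be the weak geodesic from $0$ to $\varphi$. Suppose that $(0,\varphi)\in\overline{\NN_I}$, and let $J\Subset I$. Then there is a closed positive current $S$ of bidimension $(1,1)$ on $X_J$ such that
\begin{equation}\label{eq:S1}
i\,d\tau\wedge d\bar\tau\wedge S=\mu,\qquad\Omega\wedge S=0,
\end{equation}
and, for every $0<\Lambda\le1$,
\begin{equation}\label{eq:S2}
\zeta^2\,\omega\wedge S\le C\Lambda\,\mu\qquad\text{on }X_J\cap\{\varphi(x)<\Lambda\}.
\end{equation}
The constant $C$ depends only on $(X,\omega)$ and $J$.
\end{proposition}

\begin{proof}
Take pairs $(u_0^l,u_1^l)\in\NN_I$ converging to $(0,\varphi)$ in $d_1$, with associated $U^l$, $T^l$, $\mu^l$. By (F2) and (F3), $\mu^l\to\mu$ weakly and
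\[
e_l:=\int_{X_J}|U-U^l|\,\mu^l\longrightarrow0.
\]
Lemma~\ref{lem:mass} with $W=0$ bounds $\int_{X_J}\zeta^2\omega\wedge T^l$, and the total mass of $\mu^l$ is fixed. Thus the currents $T^l$ have locally bounded mass, and a subsequence converges to a closed positive current $S$. It satisfies the first identity in \eqref{eq:S1}. Lemma~\ref{lem:mass} with $W=U$ gives $\int_{X_J}\zeta^2\,\Omega\wedge T^l\le e_l/2$. The second identity follows by (F4).

Let $E\subset\{\varphi<\Lambda\}$ be compact. By $L^1$ convergence and Hartogs' lemma, for large $l$ we have $u_0^l\le\Lambda$ on $X$ and $u_1^l\le\Lambda$ on $E$. Since $U\ge0$, we also have $U^l_-\le|U-U^l|$. Let $0\le\phi\le1$ be a test function on $X_J$ supported over $E$. Proposition~\ref{prop:slope} gives
\[
\int\phi\,\zeta^2\,\omega\wedge T^l\le C\Lambda\int\phi\,\mu^l+Ce_l.
\]
Letting $l\to\infty$ proves \eqref{eq:S2}.
\end{proof}

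\section{The stable construction}\label{sec:stable}

We prove Theorem~\ref{thm:stable} in three parts. We insert a branched model into the second endpoint, show that the geodesic is very close to the model, and then rescale at the branch point.

Changing the reference form and adding a constant to the second endpoint preserve $\NN_I$ and $d_1$. So we may assume that $\varphi_0=0$ and that $\varphi:=\varphi_1$ is nonnegative and vanishes at $x_0$. Choose coordinates $Z$ centered at $x_0$ in which, for some $A>0$,
\[
\omega=\ddb\rho\ge\tfrac12\ddb|Z|^2,\qquad\rho=|Z|^2+O(|Z|^3),\qquad0\le\varphi\le A|Z|^2.
\]
Fix $J\Subset I$, with midpoint $t_*$. The construction depends on a large parameter $N$ and a small parameter $r$. Constants denoted by $C$, $C_0$, $C_1$ are independent of both.

\subsection{The model and the endpoint}

Put $b=e^{-Nt_*}$. Take $N$ so large that
\begin{equation}\label{eq:N}
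N\ge A+1,\qquad b^4<\tfrac13,\qquad e^{4-4N}\le b^4,\qquad2n(1+A)b^2+b^4\le e^{-2}.
\end{equation}
Let $\psi$ be the convex nondecreasing function
\[
\psi(x)=\max\Big\{0,\ \sup_{|y|\le1}e^{2y}\big(1+2(x-y)\big)\Big\}.
\]
It is at most $e^{2x}$, with equality on $[-1,1]$. It vanishes for $x\le-3/2$ and is affine for $x\ge1$. For $z\in\C^n$ define
\[
x_\alpha(z,t)=\tfrac14\log|z_\alpha^4-b^4|+Nt,\qquad P(z,t)=\sum_{\alpha=1}^n\psi(x_\alpha(z,t)).
\]
The function $P$ is continuous and plurisubharmonic in $(z,\tau)$. The function $y\mapsto\psi(\frac14\log y)$ is Lipschitz on $[0,\infty)$ and is at most $\sqrt y$. Hence, for $0\le t\le1$,
\begin{equation}\label{eq:P}
P(z,0)\le|z|^2+C_0b^4,\qquad P(z,t)\le P(z,1)\le C\big(N+\log(2+|z|)\big).
\end{equation}
Choose $R=R(N)\ge3\sqrt n$ such that $P(z,1)\le|z|^2-1$ for $|z|\ge R$, and let $\mathbb B=\{|z|<2R\}$. Mollify $P(\cdot,1)$ and add a small multiple of $|z|^2$. This gives a smooth strictly plurisubharmonic function $Q$ near $\overline{\mathbb B}$, independent of $r$, with
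\[
P(\cdot,1)\le Q\le P(\cdot,1)+b^4.
\]

We use $z=Z/r$ as a coordinate on $X$, and put
\[
\tilde\rho(z)=r^{-2}\rho(rz),\qquad\tilde\varphi(z)=r^{-2}\varphi(rz).
\]
For $r<r_0(N)$, the chart contains $\overline{\mathbb B}$ and $|\tilde\rho-|z|^2|\le b^4$ there. Define
\[
\varphi^r=\varphi+r^2\,m_{b^4}(Q-\tilde\rho-\tilde\varphi)\quad\text{on }\mathbb B,\qquad\varphi^r=\varphi\quad\text{elsewhere}.
\]
For $|z|\ge R$ the argument of $m_{b^4}$ is at most $-1+2b^4<-b^4$. So $\varphi^r\in\HH$ by Lemma~\ref{lem:glue}.

For fixed $N$, the functions $\tilde\rho$ and $\tilde\varphi$ are bounded in $C^2(\overline{\mathbb B})$ as $r\to0$. Therefore the family $\varphi^r$ satisfies part (i) of Theorem~\ref{thm:stable}. By \eqref{eq:N} and \eqref{eq:P},
\begin{equation}\label{eq:small}
0\le\varphi^r<C_1Nr^2\qquad\text{for }|z|\le1.
\end{equation}
We decrease $r_0(N)$ so that $C_1Nr^2\le1$.

\subsection{Comparison along branched curves}

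Let $u_t$ be the weak geodesic from $0$ to $\varphi^r$. On $\mathbb B$ put $\Phi(z,t)=\tilde\rho(z)+r^{-2}u_t(rz)$, so that $\Omega=r^2\ddb\Phi$.

\begin{lemma}\label{lem:close}
If $0\le t\le1$ and $|x_\alpha(z,t)|\le1$ for all $\alpha$, then $|z|<R$ and
\[
|\Phi(z,t)-P(z,t)|\le Cb^4.
\]
\end{lemma}

\begin{proof}
The hypothesis gives $|z_\alpha|^4\le e^4+1<81$, so $|z|<R$.

For the lower bound, let $W=r^2\max\{P-\tilde\rho-(C_0+1)b^4,\,0\}$ on $\mathbb B$. It vanishes for $|z|\ge R$, so its extension by zero is $\omega$-plurisubharmonic. It vanishes at $t=0$ by \eqref{eq:P}. At $t=1$ it is at most $r^2\max\{Q-\tilde\rho,0\}\le\varphi^r$. By (F1), $\Phi\ge P-(C_0+1)b^4$.

For the upper bound, put $\lambda_\alpha=(z_\alpha^4-b^4)e^{4Nt}$. Over the strip $0\le\re\tau'\le1$, consider the curve
\[
(z'_\alpha)^4=b^4+\lambda_\alpha e^{-4N\tau'},\qquad\alpha=1,\dots,n.
\]
It passes through $(z,t)$. Each $x_\alpha$ is constant along it. So the curve stays in $\{|z'|<R\}$, and $P$ has the constant value $P(z,t)\ge e^{-2}$ on it.

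Let $h(\tau')$ be the maximum of $\Phi$ over the finitely many points of the curve above $\tau'$. This function is bounded and continuous. It is subharmonic off the discrete set of branch values, hence on the whole open strip.

When $\re\tau'=0$, we have $\Phi=\tilde\rho\le|z'|^2+b^4$ and
\[
|z'_\alpha|^2\le(e^{4x_\alpha}+b^4)^{1/2}\le e^{2x_\alpha}+Cb^4.
\]
Thus $h\le P(z,t)+Cb^4$ there. When $\re\tau'=1$, condition \eqref{eq:N} gives $|z'|^2\le2nb^2$, and then $\tilde\rho+\tilde\varphi\le e^{-2}\le Q$. Thus $\Phi\le Q+b^4$, and $h\le P(z,t)+2b^4$ there. The maximum principle for bounded subharmonic functions on a strip gives $\Phi(z,t)\le h(t)\le P(z,t)+Cb^4$.
\end{proof}

\subsection{Rescaling at the branch point}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
It suffices to find one $N$ such that $(0,\varphi^r)\notin\overline{\NN_I}$ for all $r<r_0(N)$. Suppose there is none. Then for each large $N$ we can choose $r<r_0(N)$ with $(0,\varphi^r)\in\overline{\NN_I}$. Let $S$ be the current given by Proposition~\ref{prop:limit}. We let $N\to\infty$, so that $b\to0$.

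\emph{Step 1. The rescaled potentials.}
Put $s=b^{7/5}$ and $\gamma=b^{8/5}$, so that $s^4=\gamma b^4$. Introduce coordinates $(w,\sigma)$ in the unit ball of $\C^{n+1}$ by
\[
z=sw,\qquad\tau=t_*+\gamma\sigma/N.
\]
Since $\log b=-Nt_*$, we have $x_\alpha=\re\ell_\alpha$ for the holomorphic functions
\[
\ell_\alpha=\tfrac14\log(1-\gamma w_\alpha^4)+\gamma\sigma=\gamma\big(\sigma-\tfrac14w_\alpha^4\big)+O(\gamma^2).
\]
In particular $|x_\alpha|\le1$, and
\[
P=\sum_\alpha|e^{\ell_\alpha}|^2=\sum_\alpha|e^{\ell_\alpha}-1|^2+\Pi,\qquad\Pi=\sum_\alpha(2\re e^{\ell_\alpha}-1).
\]
The function $\Pi$ is pluriharmonic. So $\Psi_N=\gamma^{-2}(\Phi-\Pi)$ is plurisubharmonic, and $\Omega=r^2\gamma^2\ddb\Psi_N$. We have $b^4/\gamma^2=b^{4/5}\to0$. By Lemma~\ref{lem:close},
\[
\Psi_N\longrightarrow\Psi:=\sum_\alpha\big|\sigma-\tfrac14w_\alpha^4\big|^2\qquad\text{uniformly}.
\]
By (F4), the measures $\nu_N=i\,d\sigma\wedge d\bar\sigma\wedge(\ddb\Psi_N)^n$ converge weakly to $\nu=i\,d\sigma\wedge d\bar\sigma\wedge(\ddb\Psi)^n$. The density of $\nu$ is a positive multiple of $\prod_\alpha|w_\alpha|^6$, so $\nu\ne0$.

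\emph{Step 2. The rescaled currents.}
Let $S_N$ be the current $(r\gamma)^{-2n}S$, written in the new coordinates. By \eqref{eq:S1},
\[
i\,d\sigma\wedge d\bar\sigma\wedge S_N=\nu_N,\qquad\ddb\Psi_N\wedge S_N=0.
\]
On the unit ball, $\zeta$ is bounded below, and
\[
\omega\ge\tfrac12r^2s^2\,\ddb|w|^2,\qquad i\,d\tau\wedge d\bar\tau=\gamma^2N^{-2}\,i\,d\sigma\wedge d\bar\sigma.
\]
By \eqref{eq:small}, we may apply \eqref{eq:S2} with $\Lambda=C_1Nr^2$. This gives
\[
\ddb|w|^2\wedge S_N\le C\,\frac{Nr^2}{r^2s^2}\,\frac{\gamma^2}{N^2}\,\nu_N\le Cb^{2/5}\nu_N.
\]

\emph{Step 3. The contradiction.}
The currents $S_N$ have locally bounded mass. A subsequence converges to a closed positive current $S_\infty$. By Step 2 and (F4),
\[
\ddb|w|^2\wedge S_\infty=0,\qquad i\,d\sigma\wedge d\bar\sigma\wedge S_\infty=\nu,\qquad\ddb\Psi\wedge S_\infty=0.
\]
By the first identity and the Cauchy--Schwarz inequality for positive currents, $S_\infty$ annihilates every $(1,1)$-form containing some $dw_\alpha$ or $d\bar w_\alpha$. Hence
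\[
0=\ddb\Psi\wedge S_\infty=\Psi_{\sigma\bar\sigma}\,\nu=n\nu.
\]
This contradicts $\nu\ne0$.
\end{proof}

\section{The collapsing construction}\label{sec:collapse}

We first prepare planar functions and holomorphic strips, and then insert products of these into many small balls.

\subsection{Discs with two gaps}

Let $D_1,\dots,D_l\subset\C$ be open discs with disjoint closures. On each circle $\partial D_i$ choose two nonempty open arcs $\gamma_{i,0}$ and $\gamma_{i,1}$ with disjoint closures. Put
\[
K_j=\bigcup_i(\partial D_i\setminus\gamma_{i,j}),\qquad j=0,1.
\]
On $D_i$, let $h_j$ be the harmonic measure of $\gamma_{i,j}$, and let
\[
D_i(\delta)=\{z\in D_i:h_0(z)<\delta,\ h_1(z)<\delta\}.
\]
This open set is nonempty for every $\delta>0$, because $h_0$ and $h_1$ tend to zero at boundary points outside the closures of both arcs. For fixed $\delta$, it contains any given compact subset of $D_i$ once the arcs are short enough.

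\begin{lemma}\label{lem:planar}
For $j=0,1$ there is a smooth strictly subharmonic function $\phi_j\ge0$ on $\C$ that vanishes on $K_j$.
\end{lemma}

\begin{proof}
Let $c_i$ and $r_i$ be the center and radius of $D_i$. Choose a nonnegative $f\in C_c^\infty(\C)$ equal to $(|z-c_i|^2-r_i^2)^2$ near each $\partial D_i$. Then $\Delta f>0$ on an open neighborhood $E$ of $K_j$.

The complement of $K_j$ is connected, so $K_j$ is polynomially convex by Runge's theorem. By \cite[Theorem 2.6.11]{Ho}, there is then a smooth strictly subharmonic $g$ on $\C$ that is negative on $K_j$ and positive outside $E$. Let $\chi$ be smooth and convex, zero on $(-\infty,\max_{K_j}g]$, and with positive derivative beyond that interval. Then $\Delta\chi(g)\ge0$ everywhere, and $\Delta\chi(g)>0$ outside $E$. Take $\phi_j=f+M\chi(g)$ with $M$ large.
\end{proof}

\begin{lemma}\label{lem:strip}
Suppose that $z\in D_i$ and $h_0(z)<t<1-h_1(z)$. There is a conformal map $f$ of the strip $\{0<\re\tau<1\}$ onto $D_i$, continuous on the closed strip, such that $f(t)=z$ and $f(\{\re\tau=j\})\subset K_j$ for $j=0,1$.
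\end{lemma}

\begin{proof}
Enlarge $\gamma_{i,0}$ continuously until it fills $\partial D_i\setminus\overline{\gamma_{i,1}}$. Its harmonic measure at $z$ increases from $h_0(z)$ to $1-h_1(z)$. So there is an open arc $\Gamma$ of harmonic measure $t$ that contains $\gamma_{i,0}$ and misses $\gamma_{i,1}$.

Choose $f$ sending the line $\re\tau=1$ onto $\Gamma$, and the other line into $\partial D_i\setminus\Gamma$. These images lie in $K_1$ and $K_0$, respectively. The function $\re f^{-1}$ is the harmonic measure of $\Gamma$, so $\re f^{-1}(z)=t$. A vertical translation of the strip gives $f(t)=z$.
\end{proof}

\subsection{Insertion into a compact K\"ahler manifold}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
\emph{Step 1. Covering.}
Reserve a coordinate ball $B_0\Subset O$ of volume less than $\eps/4$. Each point of $O$ is the center of a chart in which $\omega$ has a potential $\rho_0=|z|^2+O(|z|^3)$. For small $r$, the neighborhood $\{\rho_0<r^2\}$ has smooth boundary and lies between two concentric metric balls whose radii have ratio two.

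By Vitali's covering theorem, finitely many such sets cover $O\setminus\overline{B_0}$ up to volume $\eps/4$. We may take them with disjoint closures contained in $O\setminus\overline{B_0}$, and with $r^2<\eps/2$. We work in one such set $B$, and put $\rho=\rho_0-r^2$. Thus $-\eps/2<\rho<0$ in $B$, and $\rho=0$ on $\partial B$.

For small $0<\eta<\eps/2$, the set $B'=\{\rho<-4\eta\}$ fills $B$ up to arbitrarily small volume. Choose small discs $D_i$ with disjoint closures that cover, up to small area, a planar disc containing all coordinate projections of $B$. Call a polydisc $D_{i_1}\times\dots\times D_{i_n}$ \emph{admissible} if its closure lies in $B'$. The admissible polydiscs fill $B'$ up to arbitrarily small volume.

Let $O_\delta$ be the union of the sets $D_{i_1}(\delta)\times\dots\times D_{i_n}(\delta)$, over all admissible polydiscs in all the sets $B$. It is nonempty and open. Choosing first $\eta$, then the discs, and then the arcs small enough, we obtain (ii).

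\emph{Step 2. The endpoints.}
With $\phi_j$ as in Lemma~\ref{lem:planar}, put
\[
p=-2\eta+\lambda\sum_{\alpha\le k}|z_\alpha|^2,\qquad q_j=p+\lambda\sum_{\alpha>k}\phi_j(z_\alpha).
\]
Here $\lambda>0$ is so small that $q_j<-3\eta/2$ on $\overline B$. The functions $q_j$ are strictly plurisubharmonic, and $p\le q_j$. Near $\partial B$ we have $q_j-\rho<-\eta$. On each $B$ define
\[
u_j=m_\eta(q_j-\rho),\qquad v=\max\{p-\rho,0\},
\]
and extend these functions by zero. By Lemma~\ref{lem:glue}, $u_j\in\HH\cap C_c^\infty(O)$. The function $v$ is continuous and $\omega$-plurisubharmonic, and $0\le v\le u_j\le\eps$. On $B'$ we have $p-\rho>2\eta$, so
\begin{equation}\label{eq:contact}
\rho+u_j=q_j,\qquad\rho+v=p\qquad\text{on }B'.
\end{equation}

\emph{Step 3. Stability.}
Fix a nonzero $\chi\in\HH\cap C_c^\infty(B_0)$ with $0\le\chi\le\eps$. Since $m_\eta$ is $1$-Lipschitz, the endpoints of Step 2 satisfy $\|u_1-u_0\|_\infty=O(\lambda)$. Take $\lambda$ so small that this norm is less than $\max\chi$, and replace $u_0$ by $u_0+\chi$. Then $u_1-u_0$ attains its minimum in $B_0$.

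By Theorem~\ref{thm:stable}, we can add to $u_1$ a nonnegative function, supported in $B_0$ and at most $\eps$, so that (iii) holds. The inequalities $v\le u_j\le\eps$ and the identities \eqref{eq:contact} are unaffected.

\emph{Step 4. The rank.}
By (F1), $u_t\ge v$ for all $t$. Let $z$ lie in an admissible polydisc, and suppose that
\begin{equation}\label{eq:window}
h_0(z_\alpha)<t<1-h_1(z_\alpha)\qquad\text{for all }\alpha.
\end{equation}
For $\alpha>k$, let $f_\alpha$ be the map of Lemma~\ref{lem:strip} with $f_\alpha(t)=z_\alpha$. Put
\[
f(\tau)=(z_1,\dots,z_k,f_{k+1}(\tau),\dots,f_n(\tau))\in B'.
\]
The function $\tau\mapsto(\rho+u_{\re\tau})(f(\tau))$ is bounded and subharmonic on the strip, and continuous up to the boundary. On the line $\re\tau=j$ it equals $q_j(f(\tau))=p(z)$, because $\phi_j$ vanishes on $K_j$. The maximum principle gives $\rho(z)+u_t(z)\le p(z)$, that is, $u_t(z)\le v(z)$.

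Thus $u_t=v$ on the open set defined by \eqref{eq:window}. These open sets together contain $O_\delta\times[\delta,1-\delta]$. On each of them $v$ is smooth, and
\[
\omega_{u_t}=\lambda\,i\sum_{\alpha\le k}dz_\alpha\wedge d\bar z_\alpha,
\]
which has rank $k$. This proves (i).
\end{proof}

\end{document}
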